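# Stability of stratified states for the damped Boussinesq equations: critical regularity and the optimal wall condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth, uniformly increasing stratification is asymptotically stable for the 2D Boussinesq equations with velocity damping, in the critical space $B^2_{2,1}$, on the periodic channel and on the cylinder. In the channel, the compatibility conditions of earlier work are replaced by the single condition that the initial temperature is constant on each wall. We show that this condition is necessary. Under it, stability also holds in $H^s$ for $2<s<5/2$ and fails for every $s>5/2$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\Omega$ be the channel $\mathbb T\times(-1,1)$ or the cylinder $\mathbb T\times\mathbb R$. We study

$$
\partial_t\varrho+u\cdot\nabla\varrho=0,\qquad \partial_tu+u\cdot\nabla u+u+\nabla p=\varrho e_2,\qquad \operatorname{div}u=0,\qquad u_2|_{\partial\Omega}=0. \tag{1}
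$$

A *stable profile* is a smooth function $\Theta(y)$ such that $N:=\Theta'$ satisfies $\inf N>0$ and is bounded with all its derivatives. Since $\Theta$ is arbitrary, any positive damping and gravity constants reduce to (1) by scaling. With $\theta=\varrho-\Theta$ and the Leray projector $\mathbb P$, the system reads

$$
\theta_t+u\cdot\nabla\theta+Nu_2=0,\qquad u_t+u+\mathbb P(u\cdot\nabla u)=\mathbb P(\theta e_2). \tag{2}
$$

Initial velocities are always divergence free and tangent to the walls. We write $\omega=\partial_xu_2-\partial_yu_1$, $B^k=B^k_{2,1}$ and $\|\cdot\|=\|\cdot\|_{L^2}$.

For the channel, let $\Sigma=\mathbb T\times(\mathbb R/4\mathbb Z)$. Functions on $\Omega$ extend to $\Sigma$ evenly or oddly under $y\mapsto2-y$. We call the data *$H^s$-symmetric* if:

- the even extension of $N$ is smooth;
- the even extension of $u_{0,1}$ and the odd extensions of $u_{0,2}$ and $\theta_0$ lie in $H^s(\Sigma)$.

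For symmetric data, $H^s$ norms are taken on $\Sigma$. For the cylinder we put $\Sigma=\Omega$, and all $H^s$ data count as symmetric.

### Known results

Castro, Córdoba and Lear [9] proved asymptotic stability of $\Theta=y$ in the channel for small $H^s$-symmetric data, with integer $s\ge17$. Symmetry is equivalent to their compatibility conditions: on the walls, the even normal derivatives of $\theta_0,u_{0,2}$ and the odd normal derivatives of $u_{0,1}$ vanish up to order $s-1$. Under the same conditions, Jang and Kim [11] reached integers $s\ge4$, obtained sharp decay rates, and also treated higher dimensions.

The lowest regularity so far is due to Bianchini and Conti [4]. They treat the affine profile on the cylinder, with large damping, in $H^s$ for every $s>2$. They prove convergence to the rearrangement of $\varrho_0$ at the rate $t^{-s/2}$. Their Remark 1.3 says that the method should extend to other profiles and to symmetric data in a channel. It describes the case of non-symmetric data as open even in higher regularity.

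For the related incompressible porous media equation (IPM), stability is known in $H^s$, $s>2$, on the cylinder [7]. It is also known in the channel for integer $s>2$ under compatibility conditions [2, 15], and in a critical Besov space on $\mathbb R^2$ [5]. The undamped Boussinesq system is ill-posed in $H^2$ near a stable profile [8].

### New results

When $\partial_y\varrho_0>0$, let $\varrho_\infty(y)$ be the increasing rearrangement of $\varrho_0$. That is, $\varrho_\infty^{-1}(c)$ is the mean height of the level line $\{\varrho_0=c\}$.

**Theorem 1.** *For every stable profile $\Theta$ there are $\varepsilon_0,C>0$ with the following property. Assume that $\theta_0$ is constant on each wall (no condition on the cylinder) and that*

$$\varepsilon:=\|(u_0,\theta_0)\|_{B^2(\Omega)}\le\varepsilon_0 .$$

*(a) There is a unique global solution $(u,\theta)\in C([0,\infty);B^2)$. It satisfies*

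$$
\sup_{t\ge0}\|(u,\theta)\|_{B^2}+\|u\|_{L^2(0,\infty;B^2)}\le C\varepsilon,\qquad \lim_{t\to\infty}\|(u,\varrho-\varrho_\infty)(t)\|_{B^2}=0 .
$$

*If the data lie in $H^\infty(\Omega)$, so does the solution at all times.*

*(b) Let $s>2$ and $M_s:=\|(u_0,\theta_0)\|_{H^s}<\infty$. Assume that $s<5/2$, or that the data are $H^s$-symmetric. If $\varepsilon\le\varepsilon_s(\Theta)$, then*

$$\sup_{t\ge0}\|(u,\theta)\|_{H^s}+\|u\|_{L^2(0,\infty;H^s)}\le C_sM_s .$$

*(c) For $s=2$ with $M_2:=\varepsilon$, and for $s>2$ under the hypotheses of (b),*

$$
\|\varrho(t)-\varrho_\infty\|\le \frac{C_sM_s}{(1+t)^{s/2}},\qquad \|u(t)\|+\|u_2\|_{L^2(t,\infty;L^2)}\le \frac{C_sM_s}{(1+t)^{(s+1)/2}} .
$$

**Theorem 2.** *Let $\Omega$ be the channel.*

*(a) Let $(u,\varrho)\in L^\infty_{\rm loc}([0,\infty);W^{1,\infty})$ be any global solution. If $\varrho_0$ is not constant on one of the walls, then $\|\varrho(t)\|_{C^\alpha}\to\infty$ for every $\alpha\in(0,1)$.*

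*(b) Take smooth data as in Theorem 1(a). Suppose that, on the wall $y=1$, $\omega_0$ vanishes and $\partial_y^2\varrho_0/(\partial_y\varrho_0)^2$ is not constant. Then for every $s>5/2$ and all large $t$,*

$$\|\varrho(t)\|_{H^s}\ge c\,t^{(2s-5)/5},\qquad c>0.$$

*An example is $u_0=0$, $\theta_0=\lambda(1-y^2)^2\cos x$, for any small $\lambda\neq0$.*

Thus **a small $B^2_{2,1}$ perturbation generates a global bounded solution in the channel if and only if $\varrho_0$ is constant on each wall.** This decides the stability question for non-symmetric data with impermeable walls.

Since $H^s\subsetneq B^2\subset H^2$ for all $s>2$, Theorem 1 also lowers the known regularity on both domains. Smallness is required only in the critical norm. Interpolating (b) and (c) gives the $H^4$ decay rate $t^{-(s-4)/2}$ in the setting of [9], which improves the rate stated there.

We do not treat non-symmetric data at $s=5/2$, the large-damping limit of [4], or the sharp higher-norm velocity rates of [11].

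### Method

We use isopycnal coordinates, as in [6] and, for IPM, [5]. The proofs in [4, 5, 9, 11] need an $L^1$-in-time bound on $\|\partial_yu_2\|_\infty$. We avoid that bound. We take the logarithm of the layer thickness $h$ as an unknown and measure energy with the invariant measure $h\,dx\,dr$. The nonlinear terms then contain two factors that are square integrable in time.

The walls are handled by splitting the vorticity. One part vanishes on the walls and is reflected oddly. The other part decays exponentially and is reflected evenly.

We also use frequency envelopes [17], the usual cross term for partially dissipative systems [3], and the potential-energy approach to decay of [15, 7]. Theorem 2(a) is in the spirit of [12]. The role of conserved wall traces in Theorem 2(b) parallels the Stokes-transport analysis in [10].

## 2. Function spaces

Fix a smooth radial $\chi$, equal to $1$ on the unit ball and supported in the ball of radius $2$. On $\Sigma$ put $\Delta_0=\chi(D)$ and $\Delta_j=\chi(2^{-j}D)-\chi(2^{1-j}D)$ for $j\ge1$. We write $f_j=\Delta_jf$, so that $\|f\|_{B^k}=\sum_j2^{jk}\|f_j\|$. Recall that $B^1\subset L^\infty$.

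A *weight of order* $\sigma\ge1/4$ is a positive sequence $(m_j)$ with $2^{-1/4}\le m_{j+1}/m_j\le2^\sigma$. For a sequence $(c_j)$ of numbers or $L^2$ functions, put

$$|c_j|_k=\Big(\sum_j4^{jk}m_j^2\|c_j\|^2\Big)^{1/2},\qquad \|f\|_{X^k}=|f_j|_k .$$

If $m_j=2^{j(s-2)}$, then $X^2=H^s$. Always $m_0\|f\|\lesssim\|f\|_{X^1}$. Spaces on the channel are defined by restriction.

**Implicit constants depend only on $\sigma$, on $\inf N$, and on bounds for finitely many derivatives of $N$. They do not depend on time or on the particular weight.**

Suppose a linear operator $T$ is bounded from $H^{k+\alpha}$ to $H^{k'+\alpha}$ for $\alpha=-1/3$ and for some $\alpha=\alpha_1>\sigma$. Then

$$2^{jk'}\|\Delta_jTf_l\|\lesssim\min\big(2^{(j-l)/3},2^{-\alpha_1(j-l)}\big)2^{lk}\|f_l\|.$$

By Young's inequality, $T$ is bounded from $X^k$ to $X^{k'}$ and from $B^k$ to $B^{k'}$. This transfers the following classical Sobolev facts to our spaces. Each statement about $X^k$ also holds for $B^k$.

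**(F1) Extension.** Stein's extension operator from the channel to $\Sigma$ is bounded on all $W^{n,p}$, $n\ge0$, $1\le p\le\infty$ [16, Ch. VI]. Hence it is bounded on $X^1$ and $X^2$.

**(F2) Reflection.** Let $\sigma<1/2$. Even extension is bounded from $X^1(\Omega)$ to $X^1(\Sigma)$. On functions vanishing on the walls, odd extension is bounded in $X^1$ and in $X^2$. Also, $\nabla^\perp\Delta_D^{-1}$ maps $X^1(\Omega)$ to $X^2(\Omega)$, where $\nabla^\perp=(-\partial_y,\partial_x)$ and $\Delta_D$ is the Dirichlet Laplacian.

Indeed, even extension is bounded on $H^\alpha$ for $0\le\alpha<3/2$. Odd extension of functions with zero trace is bounded for $1/2<\alpha<5/2$. These follow from [13, Ch. 1, §11], applied to the function or its derivatives. In the odd case we take for $T$ the odd extension of $f$ minus the harmonic extension of its trace.

**(F3) Multipliers.** For $0\le\alpha<1/2$, the function $1_\Omega$ and all $B^1$ functions are pointwise multipliers of $H^\alpha(\Sigma)$; see [13, Ch. 1, §11] and [1, Ch. 2]. So the even and odd extensions of any $a\in B^1(\Omega)$ are multipliers of norm $\lesssim\|a\|_{B^1(\Omega)}$.

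**(F4) Products.** Let $k\in\{1,2\}$. Let $F(y,f)$ be smooth, with $F(y,0)=0$ and with bounded derivatives for bounded $f$. Then, on $\Sigma$ and on $\Omega$,

$$\|F(\cdot,f)\|_{X^k}\le C(\|f\|_\infty)\|f\|_{X^k},\qquad \|af\|_{X^k}\lesssim\|a\|_\infty\|f\|_{X^k}+\|f\|_\infty\|a\|_{X^k}.$$

Indeed, Meyer's linearization [14] writes $F(\cdot,f)=T_ff$, where $T_f$ is linear and has norm at most $C_\alpha(\|f\|_\infty)$ on each $H^\alpha$, $\alpha>0$. The product bound follows by polarization and scaling.

**Lemma 3.** *On $\Sigma$,*

$$|[\Delta_j,a]f|_2\lesssim\|\nabla a\|_\infty\|f\|_{X^1}+\|\nabla a\|_{X^1}\|f\|_\infty, \tag{3}$$

$$|[\Delta_j,a]f|_1\lesssim\|\nabla a\|_\infty\|f\|_{X^0}+\|\nabla a\|_{X^1}\|f\|, \tag{4}$$

$$\|af\|_{X^0}\lesssim\|a\|_{B^1}\|f\|_{X^0}+\|a\|_{X^1}\|f\|. \tag{5}$$

*If multiplication by $\nabla a$ has norm at most $\Lambda$ on $L^2$ and on $H^\alpha$, for a fixed $\alpha>\sigma$, then*

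$$|[\Delta_j,a]f|_1\lesssim\Lambda\|f\|_{X^0}. \tag{6}$$

*Proof.* Put $\tilde a_j=\sum_{|i-j|\le2}a_i$ and $f_{<j}=\sum_{l\le j-4}f_l$. For $|l-j|\le3$, the kernel of $\Delta_j$ gives $\|[\Delta_j,a]f_l\|\lesssim2^{-j}\|\nabla a\|_\infty\|f_l\|$. For $l\ge j+4$ the commutator equals $\Delta_j(\tilde a_lf_l)$. For $l\le j-4$ it equals $\Delta_j(\tilde a_jf_l)$. Hence

$$\|[\Delta_j,a]f\|\lesssim\|\nabla a\|_\infty\sum_{l\ge j-3}2^{-l}\|f_l\|+\|\Delta_j(\tilde a_jf_{<j})\|.$$

For $k=1,2$, the first term has $|\cdot|_k$ norm $\lesssim\|\nabla a\|_\infty\|f\|_{X^{k-1}}$. The second term vanishes for $j<4$. Otherwise it is $\lesssim\|\tilde a_j\|\min(\|f\|_\infty,2^j\|f\|)$, by Bernstein's inequality. This proves (3) and (4).

For $j\ge4$, $\tilde a_j$ is the convolution of $\nabla a$ with a kernel of $L^1$ norm $O(2^{-j})$. Multiplier norms are translation invariant, so $\tilde a_j$ has multiplier norm $\lesssim2^{-j}\Lambda$ on $H^\alpha$. Therefore

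$$2^j\|\Delta_j(\tilde a_jf_{<j})\|\lesssim\Lambda\sum_{l\le j-4}2^{-\alpha(j-l)}\|f_l\|,$$

which gives (6) because $\alpha>\sigma$.

Finally, the same decomposition and the $L^1\to L^2$ Bernstein inequality give

$$\|\Delta_j(af)\|\lesssim\|a\|_{B^1}\sum_{l\ge j-3}2^{j-l}\|f_l\|+2^j\|\tilde a_j\|\,\|f\|.$$

This proves (5). ∎

**Lemma 4.** *Let $\eta,F\in X^2\cap W^{1,\infty}(\Sigma)$ with $\|\nabla\eta\|_\infty\le1/2$, and let $\Phi(x,r)=(x,r+\eta(x,r))$. Then*

$$\|F\circ\Phi^{-1}\|_{X^2}\lesssim\|F\|_{X^2}+\|\nabla F\|_\infty\|\eta\|_{X^2}.$$

*Proof.* By mollification and Fatou's lemma we may assume that $\eta$ and $F$ are smooth. For $0\le\lambda\le1$ put $\Phi_\lambda=(x,r+\lambda\eta)$, $w=\eta\circ\Phi_\lambda^{-1}$ and $f=F\circ\Phi_\lambda^{-1}$. Then

$$(\partial_\lambda+w\partial_y)(w,f)=0,\qquad \|\nabla w\|_\infty\lesssim1,\qquad\|\nabla f\|_\infty\lesssim\|\nabla F\|_\infty .$$

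The $L^2$ estimate for each block, together with (3), gives

$$\partial_\lambda\|w\|_{X^2}\lesssim\|w\|_{X^2},\qquad \partial_\lambda\|f\|_{X^2}\lesssim\|f\|_{X^2}+\|\nabla F\|_\infty\|w\|_{X^2}.$$

Apply Grönwall's lemma. ∎

## 3. Isopycnal coordinates

In the channel, adding an affine function of size $O(\varepsilon)$ to $\Theta$ makes $\theta_0$ vanish on the walls. Our constants are uniform under this change. So we assume $\theta_0|_{\partial\Omega}=0$ from now on. The flow preserves this condition.

We use the classical local theory. For $H^\infty$ data on $\Omega$, or on $\Sigma$ when $N$ is smooth there, (2) has a unique maximal $H^\infty$ solution. It continues as long as $\|(u,\theta)\|_{W^{1,\infty}}$ stays bounded. This is the standard energy method for the Euler equations (see [18]). No compatibility conditions arise, because $\theta$ and $\omega$ are transported by a field tangent to the walls. The $L^2$ distance between two Lipschitz solutions grows at most by the factor

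$$\exp\Big(C\int_0^t(1+\|\nabla u\|_\infty+\|\nabla\varrho\|_\infty)\,dt'\Big). \tag{7}$$

In Sections 3 and 4, $(u,\theta)$ is an $H^\infty$ solution on $[0,T]$ with $\inf\varrho_y>0$. We treat two cases together.

- **Case I (general data).** $\Omega$ is the channel and $\sigma<1/2$.
- **Case II (symmetric data).** The solution and $N$ are smooth on $\Sigma$, and $\sigma$ is arbitrary. In the channel they have the parities of Section 1, which (2) preserves by uniqueness. The cylinder belongs to this case.

### The equations

Define $\eta(t,x,r)$ on $\Omega$ by $\varrho(t,x,r+\eta)=\Theta(r)$. Then $\eta$ vanishes on the walls. Put

$$\Phi=(x,r+\eta),\quad \xi=\eta_x,\quad h=1+\eta_r,\quad g=\log h,\quad V=(U,W)=u\circ\Phi,\quad Z=\omega\circ\Phi .$$

Under $\Phi$, the derivatives $\partial_x$ and $\partial_y$ become $\partial_x-h^{-1}\xi\partial_r$ and $h^{-1}\partial_r$. Since $r$ is constant along trajectories, the material derivative becomes $D_t=\partial_t+U\partial_x$, and $D_t\eta=W$. Incompressibility and the definition of $\omega$ become

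$$U_x+W_r=\xi U_r-\eta_rU_x,\qquad W_x-U_r=hZ-\eta_rW_x+\xi W_r. \tag{8}$$

Differentiate $D_t\eta=W$, and use (8) and $\omega_t+u\cdot\nabla\omega+\omega=\varrho_x$. This gives

$$D_t\xi=W_x-U_x\xi,\qquad D_tg=-U_x,\qquad D_tZ+Z=-Ne^{-g}\xi. \tag{9}$$

In particular $h_t+(hU)_x=0$. We will use the identities

$$\frac d{dt}\int hF=\int hD_tF,\qquad h_x=hg_x=\xi_r. \tag{10}$$

Split $Z=\zeta+\beta$ on $\Omega$, where

$$D_t\zeta+\zeta=-Ne^{-g}\xi,\qquad D_t\beta+\beta=0. \tag{11}$$

In Case I take $\zeta(0)=0$ and $\beta(0)=Z(0)$. In Case II take $\beta=0$. Since $\xi$ vanishes on the walls, so does $\zeta$ in both cases.

In the channel, extend $\theta,\eta,\xi,W,\zeta$ oddly and $h,g,U,N,\beta$ evenly. The odd functions vanish on the walls, so all these extensions are Lipschitz. The equations for $\xi$ and $g$, and (10) and (11), hold on $\Sigma$.

In Case II all norms are taken on $\Sigma$. In Case I, the $X^k$ and $B^k$ norms of $u,V,\nabla V,Z$ are taken on $\Omega$. By (F2), the domain does not matter for $\eta,\theta$ in $X^2$ or for $\xi,g,\zeta,\beta$ in $X^1$.

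**Lemma 5.** *If $\|\eta\|_{W^{1,\infty}}\le1/4$ and $\|u\|_{W^{1,\infty}}\le1$, then*

$$\|\theta\|_{X^2}\approx\|\eta\|_{X^2},\qquad \|u\|_{X^2}\lesssim\|V\|_{X^2}+\|V\|_{W^{1,\infty}}\|\eta\|_{X^2},\qquad \|(\xi,g,Z)\|_{X^1}\lesssim\|(u,\theta)\|_{X^2}.$$

*Proof.* Let $w=\eta\circ\Phi^{-1}$. Then $\Phi^{-1}=(x,y-w)$ and $\|\nabla w\|_\infty\le1/3$. Lemma 4, used in both directions, gives $\|w\|_{X^2}\approx\|\eta\|_{X^2}$.

Extend $\Theta$ to a stable profile on $\mathbb R$; in Case II use the primitive of the extended $N$. We have

$$\theta=\Theta(y-w)-\Theta(y),\qquad w=y-\Theta^{-1}(\Theta(y)+\theta).$$

So $\|w\|_{X^2}\approx\|\theta\|_{X^2}$ by (F4).

Lemma 4, applied to Stein extensions in Case I, gives the bound on $u$. It also gives $\|V\|_{X^2}\lesssim\|(u,\theta)\|_{X^2}$. The last assertion follows from (8) and (F4). ∎

### The physical energy

Let $\bar f$ denote the horizontal mean, and put $f^\circ=f-\bar f$ and $v=\mathbb P(\theta e_2)$. We have $\partial_t\bar h=0$, and $\eta$ vanishes on the walls or at infinity. Hence $\bar\eta$ is independent of time.

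**Lemma 6.** *Under the hypotheses of Lemma 5, $\|v\|\approx\|\xi\|_{H^{-1}(\Sigma)}$. Moreover, there is a functional $\mathcal L\approx\|u\|^2+\|\eta^\circ\|^2$ such that*

$$\mathcal L'\le-c\,(\|u\|^2+\|v\|^2). \tag{12}$$

*Proof.* The Leray projector commutes with the (even, odd) extension of vector fields. Nonzero horizontal frequencies have modulus at least $1$, so Plancherel's theorem gives $\|v\|\approx\|\theta_x\|_{H^{-1}(\Sigma)}$. Next,

$$\int_\Sigma\theta_x\phi=-\int_\Sigma N\xi\,(\phi\circ\Phi),$$

and $\phi\mapsto N\,(\phi\circ\Phi)$ is an isomorphism of $H^1(\Sigma)$ with uniform bounds. This proves the first claim. In particular $\|v\|\lesssim\|\eta^\circ\|$.

Let $P(y,r)=\int_r^y(\Theta(y')-\Theta(r))\,dy'$. Direct differentiation gives

$$D_t[P(r+\eta,r)]=-(\theta u_2)\circ\Phi,\qquad hP(r+\eta,r)-\tfrac12N\eta^2=\partial_r\int_r^{r+\eta}P(y,r)\,dy .$$

By (10), $\frac d{dt}\frac12\int_\Omega N\eta^2=-\int_\Omega\theta u_2$. Since $\bar\eta$ is conserved, the energy $\mathcal E=\frac12\|u\|^2+\frac12\int_\Omega N|\eta^\circ|^2$ satisfies $\mathcal E'=-\|u\|^2$. Also

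$$\frac d{dt}\langle u,v\rangle=\|v\|^2-\langle u+u\cdot\nabla u,v\rangle-\int_\Omega(u\cdot\nabla\varrho)u_2\ge\tfrac12\|v\|^2-C\|u\|^2 .$$

Take $\mathcal L=\mathcal E-c_1\langle u,v\rangle$ with $c_1>0$ small. ∎

## 4. The main estimate

Put

$$b=\|(\xi,\zeta,\beta)\|_{B^1}+\|u\|,\qquad A=b+\|g\|_{B^1}+\|\eta\| .$$

The quantity $b$ will be square integrable in time, while $A$ will only be bounded.

**Proposition 7.** *There is $\delta=\delta(\sigma,\Theta)>0$ such that the following holds in both cases. Assume $A\le\delta$ on $[0,T]$ and $\int_0^Tb^2\,dt\le1$. Then, with $M=\|(u_0,\theta_0)\|_{X^2}$,*

$$
\sup_{[0,T]}\Big(\|(\xi,g,\zeta,\beta)\|_{X^1}^2+\|(u,\theta,\eta)\|_{X^2}^2\Big)+\int_0^T\Big(\|(\xi,\zeta,\beta)\|_{X^1}^2+\|u\|_{X^2}^2\Big)dt\lesssim M^2 .
$$

*Proof.* Set

$$\mathsf E=\|(\xi,g,\zeta)\|_{X^1},\qquad\mathsf D=\|(\xi,\zeta)\|_{X^1},\qquad\mathsf G=\|\beta\|_{X^1}+\|\beta\|_\infty\mathsf E .$$

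All norms below are bounded on $[0,T]$, by smoothness and (F2). By (F4), the functions $\eta_r=e^g-1$ and $1-e^{-g}$ are $O(\delta)$ in $B^1$ and $O(\mathsf E)$ in $X^1$.

By (10), $\eta_rg_x=(1-e^{-g})\xi_r$ and $g_x=\xi_r-\eta_rg_x$. So (5) gives

$$\|\eta_rg_x\|_{X^0}\lesssim\delta\mathsf D+b\mathsf E,\qquad \|\partial_x(\xi,g,\zeta)\|_{X^0}\lesssim\mathsf D+b\mathsf E,\qquad\|\partial_x(\xi,g,\zeta)\|\lesssim b. \tag{13}$$

**Step 1: the velocity.** In Case I let $V^\beta=(U^\beta,W^\beta)=\nabla^\perp\Delta_D^{-1}(h\beta)$, using the flat operators in the variables $(x,r)$. In Case II let $V^\beta=0$. Extend $U^\beta$ evenly and $W^\beta$ oddly. Since $W^\beta$ vanishes on the walls, (F2) and (F4) give

$$\|V^\beta\|_{X^2(\Omega)}+\|\partial_xV^\beta\|_{X^1(\Sigma)}\lesssim\mathsf G,\qquad\|V^\beta\|_{B^2(\Omega)}\lesssim b. \tag{14}$$

The field $V^*=(U^*,W^*)=V-V^\beta$ is Lipschitz on $\Sigma$. By (8) and parity, it satisfies on $\Sigma$

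$$W^*_x-U^*_r=\zeta+Q^1,\qquad U^*_x+W^*_r=Q^2, \tag{15}$$

where

$$Q^1=\eta_r(\zeta-W_x)+\xi W_r,\qquad Q^2=\xi U_r-\eta_rU_x .$$

Consequently

$$\|\nabla V_j^*\|\lesssim\|\zeta_j\|+\|Q_j\|. \tag{16}$$

In Case I, $Q^2$ is even, and $Q^1$ is odd and vanishes on the walls. By (F2) their $X^1$ and $B^1$ norms may be computed on $\Omega$. In both cases (F4) gives $\|Q\|_{B^1}\lesssim\delta(b+\|\nabla V\|_{B^1})$. Combining this with (14) and (16), and taking $\delta$ small, we get

$$\|\nabla V\|_{B^1}+\|V\|_{W^{1,\infty}}+\|u\|_{W^{1,\infty}}\lesssim b. \tag{17}$$

Now (F4) gives $\|Q\|_{X^1}\lesssim\delta(\mathsf D+\|\nabla V\|_{X^1})+b\mathsf E$. Absorbing again,

$$\|\nabla V\|_{X^1}+\|\nabla V^*\|_{X^1(\Sigma)}\lesssim\mathsf D+\mathsf G+b\mathsf E,\qquad\|Q\|_{X^1}\lesssim\delta\mathsf D+\mathsf G+b\mathsf E. \tag{18}$$

By (17) and $A\le\delta$, Lemmas 5 and 6 apply. They give

$$\mathsf E(0)+\|\beta(0)\|_{X^1}\lesssim M,\qquad m_0^2\Big(\sup_{[0,T]}\|(u,\eta)\|^2+\int_0^T\big(\|u\|^2+\|\xi\|_{H^{-1}}^2\big)dt\Big)\lesssim M^2. \tag{19}$$

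**Step 2: transport commutators and $\beta$.** In Case I, (F3) and (17) show that (6) applies to $a=U$ with $\Lambda\lesssim b$. This holds even though $U_r$ may jump across the walls. In Case II we use (4) and (18) instead. With (13), both cases give

$$\big|[\Delta_j,U]\partial_x(\xi,g,\zeta)\big|_1\lesssim b(\mathsf D+\mathsf G+b\mathsf E). \tag{20}$$

In Case I we have $D_t\beta_j+\beta_j=-[\Delta_j,U]\beta_x$. By (10) and (6), the quantity $Y=\sum_j4^jm_j^2\int_\Sigma h\beta_j^2$ satisfies $Y'+2Y\le C\delta Y$. Also $\|\beta(t)\|_\infty=e^{-t}\|\beta(0)\|_\infty$. Hence, in both cases,

$$\mathsf G\lesssim e^{-t/2}(M+\mathsf E). \tag{21}$$

**Step 3: the energy of one block.** All integrals in this step are over $\Sigma$. By (9) and (11),

$$D_t\xi_j=\partial_xW_j^*+R_j^1,\qquad D_tg_j=-\partial_xU_j^*+R_j^2,\qquad D_t\zeta_j=-\zeta_j-N\xi_j+S_j+R_j^3,$$

where

$$
\begin{aligned}
R_j&=-[\Delta_j,U]\partial_x(\xi,g,\zeta)+\Delta_j\big(W_x^\beta-U_x\xi,\,-U_x^\beta,\,0\big),\\
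S_j&=\Delta_j\big(N(1-e^{-g})\xi\big)-[\Delta_j,N]\xi .
\end{aligned}
$$

Put

$$T_j=[\Delta_j,\eta_r]g_x,\qquad d_j=\|\xi_j\|+\|\zeta_j\|,\qquad K_j=\|Q_j\|+\|S_j\|+2^{-j}\|T_j\|+1_{j=0}\|V^*\| .$$

By (16) and Bernstein's inequality,

$$\|V_j^*\|_\infty+2^j\|V_j^*\|\lesssim\|\zeta_j\|+K_j. \tag{22}$$

For a small $\kappa>0$ define

$$E_j=\frac12\int h\big(\xi_j^2+g_j^2+N^{-1}\zeta_j^2+2\kappa\,\xi_j\zeta_j\big)\approx\|(\xi_j,g_j,\zeta_j)\|^2 .$$

Since $D_tN=0$, (10) gives

$$
E_j'=J_j-\int\frac hN\zeta_j^2+\kappa\int h\big(\zeta_j\partial_xW_j^*-\xi_j\zeta_j-N\xi_j^2\big)+O\big(E_j^{1/2}\|R_j\|+d_jK_j\big), \tag{23}
$$

with

$$J_j=\int h\big(\xi_j\partial_xW_j^*-g_j\partial_xU_j^*-\xi_j\zeta_j\big).$$

The main point is a cancellation in $J_j$. By (10),

$$\partial_x(hg_j)=\partial_r\xi_j+\xi_rg_j-T_j.$$

Integrate the middle term of $J_j$ by parts in $x$. Then integrate the term containing $\partial_r\xi_j$ by parts in $r$. Using the first equation in (15), we obtain

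$$J_j=\int\xi_jQ_j^1+\int\eta_r\xi_j(\partial_xW_j^*-\zeta_j)-\int U_j^*T_j+\int\xi_r\,g_jU_j^* .$$

The last integral is at most $\|\xi_r\|\,\|g_j\|\,\|U_j^*\|_\infty$, and $\|\xi_r\|\lesssim b$. So (22) gives

$$|J_j|\lesssim\delta d_j^2+d_jK_j+K_j^2+bE_j^{1/2}(d_j+K_j).$$

By (22) and Young's inequality, the two explicit integrals in (23) add up to at most

$$-\int\frac hN\zeta_j^2-\frac\kappa2\int hN\xi_j^2+C\kappa\big(\|\zeta_j\|^2+K_j^2\big).$$

Fix $\kappa$ small, and then take $\delta$ small. We conclude that

$$E_j'+c\,d_j^2\le C\big(K_j^2+b^2E_j+E_j^{1/2}\|R_j\|\big). \tag{24}$$

**Step 4: summation.** In Case I the products $U_x\xi$ and $N(1-e^{-g})\xi$ are odd and vanish on the walls. So they too may be estimated on $\Omega$. In both cases, (F4), (17) and (18) give

$$\|U_x\xi\|_{X^1}\lesssim b(\mathsf D+\mathsf G+b\mathsf E),\qquad\|N(1-e^{-g})\xi\|_{X^1}\lesssim\delta\mathsf D+b\mathsf E .$$

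Estimate (6) applies to $a=N$, by (F3) in Case I and by smoothness in Case II. Thus $|[\Delta_j,N]\xi|_1\lesssim\|\xi\|_{X^0}$. By (13),

$$|2^{-j}T_j|_1\le\|\eta_rg_x\|_{X^0}+\|\eta_r\|_\infty\|g_x\|_{X^0}\lesssim\delta\mathsf D+b\mathsf E .$$

Together with (14), (18) and (20), these bounds yield

$$|R_j|_1\lesssim b\mathsf D+b^2\mathsf E+\mathsf G,\qquad|K_j|_1\lesssim\delta\mathsf D+b\mathsf E+\mathsf G+\|\xi\|_{X^0}+m_0\|u\| .$$

Splitting into high and low frequencies gives, for every $\lambda>0$,

$$\|\xi\|_{X^0}\le\lambda\mathsf D+C_\lambda m_0\|\xi\|_{H^{-1}}.$$

Let $\mathcal H=\sum_j4^jm_j^2E_j\approx\mathsf E^2$. Sum (24), use (21) and Young's inequality on $b\mathsf D\mathsf E$, and take $\lambda$ and $\delta$ small. In time-integrated form we obtain

$$\mathcal H'+c\,\mathsf D^2\le C(b^2+e^{-t/2})\mathcal H+Ce^{-t/2}M^2+Cm_0^2\big(\|u\|^2+\|\xi\|_{H^{-1}}^2\big).$$

Grönwall's lemma, (19) and $\int_0^Tb^2\le1$ give

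$$\sup_{[0,T]}\mathsf E^2+\int_0^T\mathsf D^2\,dt\lesssim M^2.$$

It follows that $\mathsf G\lesssim e^{-t/2}M$ and $\|\eta\|_{X^2}\lesssim\mathsf E+m_0\|\eta\|\lesssim M$. Finally, Lemma 5 with (14), (17) and (18) gives

$$\|\theta\|_{X^2}\lesssim M,\qquad\|u\|_{X^2}\lesssim\mathsf D+\mathsf G+bM+m_0\|u\| .$$

The last expression is $O(M)$ in both $L^\infty(0,T)$ and $L^2(0,T)$. ∎

## 5. Proof of Theorem 1

We may assume $\varepsilon>0$. We use Case II for the cylinder and for the symmetric alternative in (b). Otherwise we use Case I.

**A weight adapted to the data.** Let $f$ be the Stein extension of $(u_0,\theta_0)$ in Case I, and the symmetric extension in Case II. Then $\|f\|_{B^2(\Sigma)}\lesssim\varepsilon$. For symmetric data in the channel, this follows by applying (F2) to the components of $\nabla f$: they are continuous, so the odd ones vanish on the walls. Put

$$c_j=\varepsilon^{-1}\sum_l2^{-|j-l|/2}4^l\|f_l\|,\qquad m_j=c_j^{-1/2}.$$

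This is a weight of order $1/4$. It satisfies

$$\sum_jm_j^{-2}\lesssim1,\qquad\|f\|_{X^2}^2\le\varepsilon\sum_j4^j\|f_j\|\lesssim\varepsilon^2.$$

Apply Cauchy–Schwarz to the whole sum defining the $B^k$ norm, and then to its tail. For every $\lambda>0$ we get

$$\|F\|_{B^k}\lesssim\|F\|_{X^k},\qquad\|F\|_{B^2}\le\lambda\|F\|_{X^2}+C(\lambda,m)\|F\|. \tag{25}$$

**Smoothing the data.** In Case II apply $\chi(2^{-n}D)$ to $f$. In Case I apply it to the odd extension of $\theta_0$. For the velocity in Case I, write $u_0=\mu e_1+\nabla^\perp\Delta_D^{-1}\omega_0$ with $\mu$ constant, and apply $\chi(2^{-n}D)$ to the Stein extension of $\omega_0$.

The new data are in $H^\infty$ and satisfy the same wall conditions. They converge to $(u_0,\theta_0)$ in $B^2$. By (F1) and (F2), their $X^2$ norms are $\lesssim\|(u_0,\theta_0)\|_{X^2}$ for every weight allowed in the case considered. We first prove the estimates for these smooth data.

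**Global bounds.** Use the adapted weight. Initially $\|(u,\eta)\|_{W^{1,\infty}}\lesssim\varepsilon$. So $A(0)\lesssim\varepsilon$, by Lemma 5 and (25). On any interval $[0,T]$ where $\inf\varrho_y>0$, $A\le\delta$ and $\int_0^Tb^2\le1$, Proposition 7 and (25) give

$$\sup_{[0,T]}\big(A+\|(u,\theta,\eta)\|_{X^2}\big)+\|b\|_{L^2(0,T)}+\|u\|_{L^2(0,T;X^2)}\le C\varepsilon. \tag{26}$$

For small $\varepsilon_0$ this strictly improves the assumptions, and it gives $\varrho_y\ge\frac12\inf N$. It also bounds $\|(u,\theta)\|_{W^{1,\infty}}$. By continuity and the continuation criterion, the solution is global and (26) holds with $T=\infty$. If the original data are in $H^\infty$, the same argument applies to them directly.

For (b), take $m_j=2^{j(s-2)}$ and $\sigma=\max(1/4,s-2)$. Note that $\sigma<1/2$ when $s<5/2$. If $\varepsilon\le\varepsilon_s$, then (26) verifies the hypotheses of Proposition 7 for this weight. This proves (b), and also $\|\eta\|_{H^s(\Sigma)}\lesssim M_s$. For $s=2$ the latter bound follows from (25) and (26).

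**Decay of the temperature.** We have $\|\eta^\circ\|_{H^{-1}}\le\|\xi\|_{H^{-1}}\lesssim\|v\|$. Interpolation gives

$$\|\eta^\circ\|\lesssim\|v\|^{s/(s+1)}M_s^{1/(s+1)}.$$

Since also $\|u\|\lesssim M_s$, (12) implies $\mathcal L'\le-cM_s^{-2/s}\mathcal L^{1+1/s}$. Hence

$$\mathcal L(t)+\int_t^\infty(\|u\|^2+\|v\|^2)\,dt'\lesssim M_s^2(1+t)^{-s}. \tag{27}$$

By definition, $\varrho_\infty(r+\bar\eta(r))=\Theta(r)$. In particular $\varrho_\infty$ is uniformly Lipschitz. Therefore

$$|(\varrho-\varrho_\infty)\circ\Phi|=|\varrho_\infty(r+\bar\eta)-\varrho_\infty(r+\eta)|\lesssim|\eta^\circ|.$$

This proves the first estimate in (c).

**Decay of the velocity.** The field $z=u_t$ is divergence free and tangent to the walls. It solves

$$z_t+u\cdot\nabla z+z\cdot\nabla u+z+\nabla p_t=-(u_1\varrho_x+u_2\varrho_y)e_2 .$$

Put

$$\mathcal F=\|z\|^2+\langle z,u\rangle+\tfrac12\|u\|^2+\int\varrho_yu_2^2\approx\|z\|^2+\|u\|^2 .$$

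Test the equation with $2z+u$, and use $\int\varrho_{yt}u_2^2=2\int(u\cdot\nabla\varrho)u_2\partial_yu_2$. The result is

$$
\mathcal F'+\|z\|^2+\int\varrho_yu_2^2=\langle u\cdot\nabla u-2z\cdot\nabla u,z\rangle-\int u_1\varrho_x\,(2z+u)\cdot e_2+2\int(u\cdot\nabla\varrho)u_2\partial_yu_2 .
$$

We have $\|\nabla u\|_\infty+\|\varrho_x\|_\infty\lesssim b$ and $\|\nabla\varrho\|_\infty\lesssim1$. So the right side is $\lesssim b(\|z\|+\|u_2\|)\mathcal F^{1/2}$, and

$$\mathcal F'+c\|u_2\|^2\le Cb^2\mathcal F .$$

As $\int_0^\infty b^2\le1$, it follows that

$$\mathcal F(t)+\int_t^\infty\|u_2\|^2\lesssim\mathcal F(t')\qquad\text{for all }t'\le t.$$

By (2), $\mathcal F\lesssim\|u\|^2+\|v\|^2$. For $t\ge1$, average over $t'\in[t/2,t]$ and use (27). For $t\le1$, take $t'=0$. This proves the second estimate in (c).

**Passage to the limit.** By (7), the approximate solutions are Cauchy in $C([0,T];L^2)$ for each $T$. By (25) and (26), they are Cauchy in $C([0,T];B^2)$. The limit solves (2), and it is unique by (7).

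The rearrangements converge uniformly because the data do. All the bounds pass to the limit by lower semicontinuity. Finally, $(u,\varrho-\varrho_\infty)$ is bounded in $X^2$ for the adapted weight and tends to zero in $L^2$. By (25) it tends to zero in $B^2$. ∎

## 6. Proof of Theorem 2

**(a)** We have $\frac d{dt}\big(\frac12\|u\|^2-\int y\varrho\big)=-\|u\|^2$, and $\|\varrho\|_\infty$ is conserved. Hence $\int_0^\infty\|u\|^2\,dt<\infty$.

Fix $\phi\in C_c^\infty(\Omega)$ and put $q(t)=\int\varrho\,\phi_x$. The transport equation gives $|q'|\le C\|u\|$. Testing the momentum equation with $\nabla^\perp\phi$ gives

$$q=\frac d{dt}\langle u,\nabla^\perp\phi\rangle+O(\|u\|+\|u\|^2).$$

Integrate this against a translate of a fixed smooth function of integral one, supported in $(t,t+1)$. We get

$$|q(t)|\le C\int_t^{t+1}(\|u\|+\|u\|^2)\,dt'\longrightarrow0 .$$

So $\varrho_x(t)\to0$ in distributions.

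Suppose $\|\varrho(t_n)\|_{C^\alpha}$ is bounded along some sequence $t_n\to\infty$. Then a subsequence converges uniformly on $\overline\Omega$, and the limit is a function of $y$ alone. But the flow maps each wall onto itself, so the oscillation of $\varrho$ on each wall is conserved. On one wall it is positive, a contradiction.

**(b)** The solution is global and smooth by Theorem 1(a). On $y=1$ we have $u_2=\varrho_x=0$, so $\omega$ remains zero there. Thus $\partial_yu_1=0$ and $\partial_y^2u_2=-\partial_x\partial_yu_1=0$ on this wall. Differentiating the transport equation gives, on the wall,

$$(\partial_t+u_1\partial_x)\varrho_y=(\partial_xu_1)\varrho_y,\qquad(\partial_t+u_1\partial_x)\varrho_{yy}=2(\partial_xu_1)\varrho_{yy}.$$

So the function $\Gamma=\varrho_{yy}/\varrho_y^2$ and the measure $dx/\varrho_y$ are both transported along the wall. Therefore

$$\inf_{a\in\mathbb R}\int_{\mathbb T}|\Gamma-a|^2\,\frac{dx}{\varrho_y}$$

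is a positive constant.

By Theorem 1(a), $\varrho_y\to\varrho_\infty'(1)>0$ uniformly on the wall. Since $\Gamma$ is bounded, $\varrho_{yy}=\varrho_\infty'(1)^2\,\Gamma+o(1)$ uniformly there. Hence $\|\partial_y^2\varrho^\circ(t,\cdot,1)\|_{L^2(\mathbb T)}\ge c>0$ for large $t$.

The trace theorem $B^{1/2}_{2,1}(\Omega)\to L^2(\partial\Omega)$ and interpolation now give

$$c\le C\|\varrho^\circ\|_{B^{5/2}_{2,1}}\le C\|\varrho^\circ\|^{1-\frac5{2s}}\|\varrho\|_{H^s}^{\frac5{2s}} .$$

By Theorem 1(c), $\|\varrho^\circ\|\le\|\varrho-\varrho_\infty\|\le Ct^{-1}$. Thus $\|\varrho(t)\|_{H^s}\ge c\,t^{(2s-5)/5}$ for large $t$. ∎
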